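\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{obs}[dfn]{Observation}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}
\newtheorem{problem}[dfn]{Problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Short cycles in minimal graphs of minimum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a graph minimal if it has minimum degree at least three and no proper induced subgraph with this property.
Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp conjectured in 1988 that large minimal graphs with $n$ vertices and $2n-2$ edges contain cycles of all short lengths.
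Narins, Pokrovskiy and Szab\'o disproved this using graphs with two vertices of linear degree, and asked whether all short \emph{even} lengths must occur.

We prove that the original conjecture holds whenever all vertices but one have degree $n^{o(1)}$.
We also determine exactly what happens with one edge fewer: the only cycle length forced in large minimal graphs with $2n-3$ edges is four.
Every other length, even or odd, is missed by arbitrarily large such graphs of bounded degree.
The question on even lengths remains open for graphs with $2n-2$ edges that have at least two vertices of polynomial degree.
\end{abstract}

\section{Introduction}

Every graph with $n\ge 4$ vertices and $2n-2$ edges contains a subgraph of minimum degree at least three.
We call a graph \emph{minimal} if it has minimum degree at least three, while each of its non-empty proper induced subgraphs has a vertex of degree at most two.
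A minimal graph on $n$ vertices has at most $2n-2$ edges, and those with exactly $2n-2$ edges are called \emph{degree $3$-critical}.
Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS} studied the short cycles that are forced when the number of edges is close to this maximum, and proposed the following.

\begin{conjecture}[\cite{EFGS}]\label{conj}
There is a function $c(n)\to\infty$ such that every degree $3$-critical graph on $n$ vertices contains cycles of all lengths $3,4,\dots,c(n)$.
\end{conjecture}

Narins, Pokrovskiy and Szab\'o~\cite{NPS} disproved the conjecture by constructing arbitrarily large degree $3$-critical graphs with no cycle of length $23$.
Their graphs consist of a tree and two adjacent vertices joined to all of its leaves.
The construction excludes only odd lengths, which led them to the next question.

\begin{problem}[\cite{NPS}]\label{prob}
Is there a function $c(n)\to\infty$ such that every degree $3$-critical graph on $n$ vertices contains cycles of all lengths $4,6,\dots,2c(n)$?
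\end{problem}

Our first result shows that every counterexample to Conjecture~\ref{conj} needs two vertices of large degree.
Let $\Delta_2(G)$ denote the second term of the non-increasing degree sequence of $G$.

\begin{thm}\label{thm:critical}
Every degree $3$-critical graph $G$ on $n$ vertices contains a cycle of length $\ell$ for every integer $\ell$ with
\[
3\le \ell\le 1+\max\left\{\diam(G),\ \left\lceil \frac{\log n}{\log \Delta_2(G)}\right\rceil\right\}.
\]
\end{thm}

\begin{corollary}\label{cor}
Let $\ell\ge3$. A degree $3$-critical graph on $n$ vertices with no cycle of length $\ell$ has two vertices of degree at least $n^{1/(\ell-2)}$.
In particular, for graphs with $\Delta_2(G)=n^{o(1)}$, Conjecture~\ref{conj} holds and Problem~\ref{prob} has a positive answer.
\end{corollary}

By the examples of~\cite{NPS}, the second largest degree cannot be replaced by the third largest.
We do not settle Problem~\ref{prob} for graphs with two or more vertices of polynomial degree.

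Our second result concerns minimal graphs with one edge fewer.
It was shown in~\cite{EFGS} that these still contain a cycle of length four.
We prove that no other length is forced.

\begin{thm}\label{thm:fewer}
Let $\ell\ge 3$ be an integer.
\begin{itemize}
\item[(1)] If $\ell=4$, then every minimal graph with $n\ge 7$ vertices and $2n-3$ edges contains a cycle of length $\ell$.
\item[(2)] If $\ell\ne 4$, then for arbitrarily large $n$ there is a minimal graph with $n$ vertices, $2n-3$ edges and maximum degree at most $9$ that contains no cycle of length $\ell$.
\end{itemize}
\end{thm}

Part (1) is the result of~\cite{EFGS}, and we include a proof for completeness.
The substance of part (2) lies in the even lengths.
It shows that the analogue of Problem~\ref{prob} for $2n-3$ edges fails at every even length greater than four.
Together, the two theorems describe an abrupt change for large minimal graphs of bounded degree: $2n-2$ edges force every fixed cycle length, and $2n-3$ edges force only one.

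Several other results on the cycles of degree $3$-critical graphs are known.
Large such graphs contain cycles of lengths $3$, $4$ and $5$~\cite{EFGS}, and of length $6$~\cite{NPS}.
Their circumference is at least logarithmic in $n$~\cite{EFGS}, and Bollob\'as and Brightwell~\cite{BB} determined its minimum asymptotically.
Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao~\cite{DKMMZ} proved that they have $\Omega(\log n)$ distinct cycle lengths.
These last results do not specify which lengths occur.

\vskip 2mm
{\noindent\bf Proof Overview.}
A degree $3$-critical graph can be grown from a triangle by adding vertices with at least two earlier neighbors.
For each vertex we consider a cheapest path through it between two fixed vertices of the triangle.
Averaging two flows shows that the largest cost seen so far grows by at most two at each step, and the triangle turns each cost into two consecutive cycle lengths.
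This gives Theorem~\ref{thm:critical}.

For Theorem~\ref{thm:fewer}(2), the main task is to find large $2$-degenerate graphs with $N$ vertices, $2N-4$ edges, bounded degree and no cycle of a given even length $2m$.
Such a graph is easy to enlarge once it has two vertices at distance $2m-1$, but it has to reach this diameter without creating the forbidden length.
We achieve this with a \emph{core} made of three pieces in a row.
Cycles within one piece are too short, cycles through two pieces are excluded by parity (or, when $m=3$, by inspection), and cycles through all three are too long.

\vskip 2mm
{\noindent\bf Paper Organization.}
Section~2 collects notation and basic lemmas.
In Section~3 we construct the cores.
We prove Theorem~\ref{thm:fewer} in Section~4 and Theorem~\ref{thm:critical} in Section~5.

\section{Preliminaries}

\subsection{Notation}

Graphs are finite and simple.
We write $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of vertices, the number of edges, the minimum degree and the maximum degree of $G$.
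An \emph{$(x,y)$-path} is a path with ends $x$ and $y$, and the length of a path or cycle is its number of edges.
A graph is \emph{$C_\ell$-free} if it has no cycle of length $\ell$.
It is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbors.
Equivalently, each of its non-empty subgraphs has a vertex of degree at most two.

\subsection{Some useful lemmas}

The following ordering goes back to~\cite{EFGS}.

\begin{lem}\label{lem:order}
Let $G$ be a minimal graph on $n$ vertices.
Its vertices can be ordered $v_1,\dots,v_n$ so that $v_n$ has exactly three earlier neighbors and every other vertex has at most two.
Consequently $e(G)\le 2n-2$.
If equality holds, then $v_1v_2v_3$ is a triangle and every $v_i$ with $i\ge 3$ has at least two earlier neighbors.
\end{lem}

\begin{proof}
Deleting any vertex of $G$ leaves a vertex of degree at most two, so $G$ has a vertex $v_n$ of degree three.
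The graph $G-v_n$ is $2$-degenerate, which gives the ordering.
Counting each edge at its later end, we obtain $e(G)\le 0+1+2(n-3)+3=2n-2$.
If equality holds, then every vertex attains its bound.
\end{proof}

We shall repeatedly glue graphs along two or three vertices.

\begin{obs}\label{obs:split}
Let $G_1$ and $G_2$ be edge-disjoint graphs with at most three common vertices.
Every cycle in $G_1\cup G_2$ with an edge in each of them is the union of an $(x,y)$-path in $G_1$ and an $(x,y)$-path in $G_2$, for two common vertices $x,y$.
\end{obs}

\begin{proof}
The number of vertices at which the cycle changes between edges of $G_1$ and edges of $G_2$ is even, positive and at most three. Hence it equals two.
\end{proof}

The last lemma is a consequence of the integrality theorem for minimum-cost flows (see \cite[Chapter~12]{Sch}).
That theorem says that, in a network with integer capacities and non-negative costs, every flow of integer value can be replaced by an integer flow of the same value and no greater cost.
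For a function $c$ on $V(G)$ and a subgraph $P$, we write $c(P)=\sum_{u\in V(P)}c(u)$.

\begin{lem}\label{lem:flow}
Let $v,x,y$ be distinct vertices of a graph $G$, and let $c:V(G)\to\mathbb R_{\ge 0}$.
Let $R_1,\dots,R_4$ be paths starting at $v$, two ending at $x$ and two ending at $y$, such that every vertex other than $v$ lies on at most two of them.
Then $G$ has an $(x,y)$-path $P$ containing $v$ with
\[
c(P)\le c(v)+\frac12\sum_{i=1}^4 c(R_i-v).
\]
\end{lem}

\begin{proof}
Orient each edge in both directions, delete the arcs entering $v$, and add a sink with arcs from $x$ and $y$.
Give all these arcs capacity $2$ and cost $0$.
Split each vertex $u\ne v$ of $G$ into an arc of capacity $1$ and cost $c(u)$.
Sending $1/2$ along each $R_i$ defines a flow of value $2$ from $v$ to the sink, of cost $\frac12\sum_i c(R_i-v)$.
An integer flow of value $2$ and no greater cost yields a $(v,x)$-path and a $(v,y)$-path that meet only at $v$.
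Their union is the required path.
\end{proof}

\section{The core graphs}

In this section we construct, for each $m\ge 3$, a $2$-degenerate $C_{2m}$-free graph $Q$ with $2|Q|-4$ edges and diameter at least $2m-1$.
One construction covers all $m\ge 4$, and a second covers $m=3$.

\subsection{Twisted ladders}

\begin{dfn}[Ladder]\label{dfn:ladder}
The \emph{ladder of height $h\ge1$} has vertex set $V_0\cup\dots\cup V_h$, where the \emph{levels} $V_0,\dots,V_{h-1}$ have two vertices each and $V_h$ has one.
Its edges are all pairs of vertices in consecutive levels.
We call $V_0$ the \emph{bottom} and the vertex of $V_h$ the \emph{top}.
\end{dfn}

This ladder is bipartite and has $2h+1$ vertices, so its cycles have length at most $2h$.
A path between levels $i$ and $j$ has length at least $|i-j|$, and its length has the parity of $i-j$.

\begin{dfn}[Twisted ladder]\label{dfn:twisted}
Let $m\ge 4$ and $h=m-1$.
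The graph $Q_m$ is obtained from three ladders $L^1,L^2,L^3$ of height $h$ by the following identifications.
\begin{itemize}
\item The bottom vertices of $L^2$ are the top of $L^1$ and a vertex $r$ in level $h-3$ of $L^1$.
\item The bottom vertices of $L^3$ are the top of $L^2$ and a vertex in level $h-1$ of $L^2$.
\end{itemize}
The \emph{bottom} of $Q_m$ is the bottom of $L^1$.
We write $p$ for the vertex other than $r$ in level $h-3$ of $L^1$, and $q$ for the top of $L^3$.
\end{dfn}

The three ladders are edge-disjoint, and $L^1$ and $L^3$ are vertex-disjoint.
The two bottom vertices of $Q_m$ are non-adjacent.
If we list the vertices ladder by ladder and level by level, then every vertex outside the bottom has exactly two earlier neighbors.

\begin{prop}\label{prop:Q}
For $m\ge 4$, the graph $Q_m$ is $C_{2m}$-free and $\dist_{Q_m}(p,q)\ge 2m-1$.
\end{prop}

\begin{proof}
Let $C$ be a cycle of $Q_m$.
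If $C$ lies in one ladder, then its length is at most $2h=2m-2$.

Suppose that $C$ has edges in $L^i$ and $L^{i+1}$ and in no other ladder.
By Observation~\ref{obs:split}, it consists of two paths between the bottom vertices of $L^{i+1}$, one in each ladder.
The path in $L^{i+1}$ has even length.
The path in $L^i$ has odd length, since the levels of its ends differ by $3$ or by $1$.
Hence $C$ has odd length.

In the remaining case $C$ has edges in both $L^1$ and $L^3$.
By Observation~\ref{obs:split}, its edges in $L^1$ form a path between the bottom vertices of $L^2$, which has length at least $3$.
Likewise, its edges in $L^3$ form a path between the bottom vertices of $L^3$, which has length at least $2$.
The rest of $C$ consists of two disjoint paths in $L^2$ that join level $0$ to levels $h$ and $h-1$, respectively.
Therefore the length of $C$ is at least
\[
3+2+h+(h-1)=2m+2.
\]
So $Q_m$ is $C_{2m}$-free.

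For the distance, define
\[
\varphi(v)=
\begin{cases}
\min\{\dist_{L^1}(p,v),\,2\} & \text{if } v\in V(L^1),\\
2+\min\{j,\,h-1\} & \text{if $v$ is in level $j$ of $L^2$},\\
h+1+j & \text{if $v$ is in level $j$ of $L^3$}.
\end{cases}
\]
In $L^1$, the vertex $p$ has distance $2$ from $r$ and distance $3$ from the top, so the first two formulas agree on the bottom of $L^2$.
The last two both give $h+1$ on the bottom of $L^3$.
Thus $\varphi$ is well defined, and it changes by at most one along each edge.
Since $\varphi(p)=0$ and $\varphi(q)=2h+1=2m-1$, the bound follows.
\end{proof}

\subsection{A core without hexagons}

Definition~\ref{dfn:twisted} requires $h\ge 3$.
For $m=3$ we use the following graph on thirteen vertices.

\begin{dfn}\label{dfn:J}
Let $J=J^1\cup J^2\cup J^3$, where
\begin{itemize}
\item $J^1$ is the complete bipartite graph with parts $\{z,z'\}$ and $\{a,b,w,w'\}$, together with the edge $ab$;
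\item $J^2$ is the complete bipartite graph with parts $\{q,q'\}$ and $\{p,w',u\}$, together with the vertex $w$ and the edge $wp$;
\item $J^3$ is the complete bipartite graph with parts $\{t,t'\}$ and $\{q,u,s\}$.
\end{itemize}
\end{dfn}

In the ordering
\begin{equation}\label{eq:order}
a,\ b,\ z,\ z',\ w,\ w',\ p,\ q,\ q',\ u,\ t,\ t',\ s,
\end{equation}
each of $b$ and $p$ has one earlier neighbor, and every vertex other than $a,b,p$ has two.
Hence $J$ is $2$-degenerate and $e(J)=22=2|J|-4$.
All degrees in $J$ lie between $2$ and $5$.

\begin{prop}\label{prop:J}
The graph $J$ is $C_6$-free. Moreover,
\[
\dist_J(a,s)=5\qquad\text{and}\qquad \dist_J(a,p)=\dist_J(b,p)=\dist_J(p,s)=3.
\]
\end{prop}

\begin{proof}
The three pieces are edge-disjoint.
The common vertices of $J^1$ and $J^2$ are $w,w'$, those of $J^2$ and $J^3$ are $q,u$, and $J^1$ is disjoint from $J^3$.

The graph $J^1$ has six vertices, and deleting $z,z'$ leaves three components, so $J^1$ is $C_6$-free.
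All cycles of $J^2$ and of $J^3$ have length four.
For the other cycles we use Observation~\ref{obs:split}.

The $(w,w')$-paths in $J^1$ have length $2$, $4$ or $5$, and those in $J^2$ have length $3$ or $5$.
No length from the first list and length from the second add up to $6$.
The $(q,u)$-paths have odd length in $J^2$ and even length in $J^3$.
So no cycle with edges in exactly two consecutive pieces has length six.

A cycle with edges in both $J^1$ and $J^3$ has at least two edges in each of them.
It also contains two disjoint paths in $J^2$ from $\{w,w'\}$ to $\{q,u\}$.
Since
\[
\dist_{J^2}(w,q)+\dist_{J^2}(w',u)=2+2
\quad\text{and}\quad
\dist_{J^2}(w,u)+\dist_{J^2}(w',q)=3+1,
\]
its length is at least $8$. Thus $J$ is $C_6$-free.

The sets of vertices at distance $1,2,3,4,5$ from $a$ are
\[
\{b,z,z'\},\quad \{w,w'\},\quad \{p,q,q'\},\quad \{u,t,t'\},\quad \{s\}.
\]
This gives the distances from $a$, and exchanging $a$ and $b$ is an automorphism of $J$.
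Finally, $pqts$ is a path, while $p$ and $s$ are non-adjacent and have no common neighbor.
\end{proof}

\section{Frames and proof of Theorem~\ref{thm:fewer}}

We reduce Theorem~\ref{thm:fewer}(2) to the existence of the following graphs.

\begin{dfn}
An \emph{$\ell$-frame} is a $2$-degenerate $C_\ell$-free graph $H$ with $e(H)=2|H|-4$, $\delta(H)\ge 2$ and $\Delta(H)\le 8$.
\end{dfn}

\begin{thm}\label{thm:frame}
For every integer $\ell\ge 3$ with $\ell\neq 4$, there are arbitrarily large $\ell$-frames.
\end{thm}

\subsection{Proof reduction of Theorem~\ref{thm:fewer}}

The reduction attaches a path of degree-three vertices to a frame.
New short cycles are avoided by a standard switching argument, of the kind used to construct regular graphs of large girth (see~\cite{ES}).

\begin{proof}[\bf Proof of Theorem~\ref{thm:fewer} (assuming Theorem~\ref{thm:frame})]
For (1), suppose that $G$ is a $C_4$-free minimal graph with $n\ge 7$ vertices and $2n-3$ edges.
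Take the ordering from Lemma~\ref{lem:order}, and let $G_i$ be the subgraph induced by $v_1,\dots,v_i$.
For $i\le n-1$ we have
\[
e(G_i)\ge (2n-3)-3-2(n-1-i)=2i-4.
\]
In particular $e(G_5)\ge 6$, so $G_5$ has at least two cycles.
Two distinct cycles with at least two common vertices contain three internally disjoint paths with the same ends.
Two of these paths form an even cycle, which in $G_5$ would have length four.
Hence $G_5$ contains two triangles with exactly one common vertex, and it has no further edge, as any further edge would create a cycle of length four.
Since $e(G_6)\ge 8$, the vertex $v_6$ has two neighbors in $G_5$.
But any two vertices of $G_5$ have a common neighbor in $G_5$, a contradiction.

For (2), let $H$ be an $\ell$-frame on $N>4\cdot 9^{\ell+1}$ vertices, and let $P$ be a path on $N-2$ new vertices.
Add $N$ edges between $P$ and $H$, called \emph{links}, so that each end of $P$ is incident with two links and every other vertex of $P\cup H$ is incident with one.
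The resulting graph $G$ has $n=2N-2$ vertices and
\[
(2N-4)+(N-3)+N=2n-3
\]
edges.
All its degrees lie between $3$ and $9$, and the vertices of $P$ have degree exactly three.

We check that $G$ is minimal.
Let $G'$ be a non-empty induced subgraph with $\delta(G')\ge 3$.
Since $H$ is $2$-degenerate, $G'$ contains a vertex of $P$.
Whenever $G'$ contains a vertex of $P$, it contains all three neighbors of that vertex.
Therefore $G'$ contains all of $P$, and then all of $H$.
So $G'=G$.

It remains to choose the links.
Let $g$ be the length of a shortest cycle containing a link.
Choose the links so that $g$ is as large as possible and, subject to this, the number of cycles of length $g$ containing a link is as small as possible.
We claim that $g>\ell$.

Suppose not, and let $su$ be a link on such a cycle, with $s\in V(P)$.
Fewer than $2\cdot 9^{\ell+1}$ vertices lie within distance $\ell$ of $\{s,u\}$, and each is incident with at most two links.
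So there is a link $s'u'$, with $s'\in V(P)$, both of whose ends have distance greater than $\ell$ from $\{s,u\}$.
Replace $su$ and $s'u'$ by $su'$ and $s'u$.
This preserves the number of links at each vertex.

Consider a cycle $C$ of length at most $g$ that contains a new link.
If it contained only one, then the rest of $C$ would be a path of $G$ of length less than $\ell$ between $\{s,u\}$ and $\{s',u'\}$, which is impossible.
So $C$ contains both.
For the same reason, deleting them from $C$ leaves an $(s,u)$-path and an $(s',u')$-path.
Together with $su$ and $s'u'$, these paths form two cycles of $G$, each containing a link.
Hence $C$ has length at least $2g$, a contradiction.

Thus the exchange creates no cycle of length at most $g$, and it destroys a cycle of length $g$ containing a link.
This contradicts the choice of the links and proves the claim.
Since $H$ is $C_\ell$-free and $P$ has no cycle, $G$ is $C_\ell$-free.
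\end{proof}

\subsection{Construction of the frames}

We first chain twisted ladders together.

\begin{lem}\label{lem:even}
For every $m\ge 4$, there are arbitrarily large $2m$-frames.
\end{lem}

\begin{proof}
Take copies $Q^1,Q^2,\dots$ of $Q_m$, and let $p_i,q_i$ be the copies of $p,q$ in $Q^i$.
Put $H_1=Q^1$.
Obtain $H_{i+1}$ from $H_i$ and $Q^{i+1}$ by identifying the two bottom vertices of $Q^{i+1}$ with $p_i$ and $q_i$.
When $m=4$, the vertex $p_{i+1}$ is itself a bottom vertex, and we identify it with $q_i$.

We show by induction that $H_i$ is $C_{2m}$-free and that $\dist_{H_i}(p_i,q_i)\ge 2m-1$.
For $i=1$ this is Proposition~\ref{prop:Q}.
By Observation~\ref{obs:split}, a cycle of $H_{i+1}$ with edges in both $H_i$ and $Q^{i+1}$ consists of a $(p_i,q_i)$-path in each of them.
Its length is therefore at least $(2m-1)+2$.
The other cycles lie in $H_i$ or in $Q^{i+1}$, so $H_{i+1}$ is $C_{2m}$-free.
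A $(p_{i+1},q_{i+1})$-path in $H_{i+1}$ either lies in $Q^{i+1}$ or contains a $(p_i,q_i)$-path of $H_i$.
In both cases its length is at least $2m-1$, which completes the induction.

List the vertices of $H_i$ ladder by ladder and level by level.
The first two are non-adjacent, and every other vertex has exactly two earlier neighbors.
So $H_i$ is $2$-degenerate with $2|H_i|-4$ edges, and clearly $\delta(H_i)\ge 2$.

Finally, each vertex lies outside the bottom of at most one of the ladders containing it, and has degree at most four there.
It has degree two in each ladder whose bottom contains it.
For $m\ge5$ there is at most one such ladder.
For $m=4$ there is more than one only for the copies of $r$, and for the vertices $q_j=p_{j+1}$, which become copies of $r$ in $Q^{j+2}$.
Each of these vertices lies in at most four ladders, always as the top or in the bottom, so it has degree two in each.
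Hence $\Delta(H_i)\le 8$.
\end{proof}

Copies of $J$ are chained along three vertices instead of two.

\begin{lem}\label{lem:six}
There are arbitrarily large $6$-frames.
\end{lem}

\begin{proof}
Take copies $J_1,J_2,\dots$ of $J$, and let $a_i,b_i,p_i,s_i$ be the copies of $a,b,p,s$ in $J_i$.
Put $H_1=J_1$.
Obtain $H_{i+1}$ from $H_i$ and $J_{i+1}$ by identifying $a_{i+1}$ with $s_i$ and adding the edges $b_{i+1}a_i$ and $p_{i+1}p_i$.
Listing each copy as in~\eqref{eq:order}, every new vertex has exactly two earlier neighbors.
So $H_i$ is $2$-degenerate with $2|H_i|-4$ edges.
Its degrees lie between $2$ and $6$.

We show by induction that $H_i$ is $C_6$-free and that
\begin{equation}\label{eq:dist}
\dist_{H_i}(s_i,a_i)=5,\qquad \dist_{H_i}(s_i,p_i)=\dist_{H_i}(a_i,p_i)=3.
\end{equation}
For $i=1$ this is Proposition~\ref{prop:J}.
Let $M$ consist of $J_{i+1}$ and the two added edges.
The common vertices of $M$ and $H_i$ are $s_i,a_i,p_i$.
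By Proposition~\ref{prop:J}, the graph $M$ is $C_6$-free and
\[
\dist_M(s_i,a_i)=2,\qquad \dist_M(s_i,p_i)=4,\qquad \dist_M(a_i,p_i)=5.
\]
By Observation~\ref{obs:split} and~\eqref{eq:dist}, a cycle with edges in both $H_i$ and $M$ has length at least $\min\{5+2,\,3+4,\,3+5\}=7$.
Hence $H_{i+1}$ is $C_6$-free.

Now consider a path that joins two vertices of $J_{i+1}$ and has no edge or internal vertex in $J_{i+1}$.
Its pair of ends is $\{a_{i+1},b_{i+1}\}$, $\{a_{i+1},p_{i+1}\}$ or $\{b_{i+1},p_{i+1}\}$.
By~\eqref{eq:dist}, its length is at least $6$, $4$ or $5$, respectively, whereas the corresponding distances in $J_{i+1}$ are $1$, $3$ and $3$.
So distances between vertices of $J_{i+1}$ are the same in $H_{i+1}$ as in $J_{i+1}$.
This gives~\eqref{eq:dist} for $i+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:frame}]
If $\ell$ is odd, then every ladder of height $h\ge 2$ is an $\ell$-frame, since it is bipartite and $2$-degenerate, has $2h+1$ vertices and $4h-2$ edges, and has all degrees between $2$ and $4$.
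The even values of $\ell$ are covered by Lemmas~\ref{lem:even} and~\ref{lem:six}.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}

Throughout this section, $G$ is a degree $3$-critical graph on $n$ vertices with the ordering from Lemma~\ref{lem:order}.
We denote the initial triangle by $xyz$.
Let $c(x)=c(y)=c(z)=0$, and let $c(u)=1$ for every other vertex $u$.
For $v\in V(G)$, define
\[
f(v)=\min\{c(P): P \text{ is an $(x,y)$-path containing } v\},
\]
with $f(v)=\infty$ if there is no such path.
Note that $f(v)=0$ if and only if $v\in\{x,y,z\}$.

\begin{lem}\label{lem:step}
Let $v\notin\{x,y,z\}$, and let $a,b$ be distinct neighbors of $v$ with $f(a),f(b)\le k$ for an integer $k$.
Then $f(v)\le k+2$.
\end{lem}

\begin{proof}
Let $P_a$ and $P_b$ be $(x,y)$-paths of cost at most $k$ that contain $a$ and $b$, respectively.
We may assume that neither contains $v$, since otherwise $f(v)\le k$.
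If one of them contains both $a$ and $b$, then replacing its subpath between $a$ and $b$ by $avb$ gives $f(v)\le k+1$.
So we may also assume that $a\notin V(P_b)$ and $b\notin V(P_a)$.

Let $R_1$ and $R_2$ be the paths that start with the edge $va$ and follow $P_a$ to $x$ and to $y$, respectively.
Define $R_3$ and $R_4$ in the same way from $vb$ and $P_b$.
The vertex $a$ lies only on $R_1,R_2$, and $b$ lies only on $R_3,R_4$.
Every vertex other than $v,a,b$ lies on at most one of $R_1,R_2$ and at most one of $R_3,R_4$.
Hence Lemma~\ref{lem:flow} applies, and
\[
f(v)\le 1+\frac12\big(c(P_a)+c(a)+c(P_b)+c(b)\big)\le k+2.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:order} and~\ref{lem:step}, the function $f$ is finite on $V(G)$.
Because $z$ has cost zero, the next lemma gives the same two lengths whether or not a cheapest path passes through $z$.

\begin{lem}\label{lem:two}
If $f(v)=k\ge 1$ for some vertex $v$, then $G$ contains cycles of lengths $k+2$ and $k+3$.
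\end{lem}

\begin{proof}
Let $P$ be an $(x,y)$-path through $v$ with $c(P)=k$.
If $z\notin V(P)$, then $P$ has $k+2$ vertices, and closing it with the edge $xy$ or with the path $xzy$ gives the two cycles.

Suppose that $z\in V(P)$, so that $P$ has $k+3$ vertices.
By symmetry, let $z$ lie between $x$ and $v$ on $P$.
Then $xz$ is an edge of $P$, since otherwise replacing the subpath from $x$ to $z$ by this edge would reduce the cost.
Now $P+xy$ is a cycle of length $k+3$, and $(P-x)+yz$ is a cycle of length $k+2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:critical}]
Let $K=\max_{v\in V(G)}f(v)$.
We first show that $G$ contains cycles of all lengths from $3$ to $K+3$.
The triangle $xyz$ gives the length $3$.
For $4\le \ell\le K+3$, let $v$ be the first vertex in the ordering with $f(v)\ge \ell-3$.
Then $v\notin\{x,y,z\}$, and $v$ has two earlier neighbors, on each of which $f$ is at most $\ell-4$.
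Lemma~\ref{lem:step} gives $f(v)\in\{\ell-3,\ell-2\}$, so $G$ has a cycle of length $\ell$ by Lemma~\ref{lem:two}.

It remains to bound $K$ from below.
Every vertex lies on an $(x,y)$-path of length at most $K+2$.
Hence any two vertices $u,v$ satisfy
\[
2\dist_G(u,v)\le \dist_G(u,x)+\dist_G(u,y)+\dist_G(v,x)+\dist_G(v,y)\le 2(K+2),
\]
and so $K+3\ge \diam(G)+1$.

Let $h$ be a vertex of maximum degree, and put $d=\Delta_2(G)\ge 3$.
A vertex $v\notin\{x,y,h\}$ divides some $(x,y)$-path into two subpaths of length at most $K+1$ each, and at least one of them avoids $h$.
Thus every vertex of $G-h$ is within distance $K+1$ of $\{x,y\}\setminus\{h\}$ in $G-h$.
Since $\Delta(G-h)\le d$, we obtain
\[
n-1\le 2\sum_{i=0}^{K+1}d^{\,i}=\frac{2\,(d^{K+2}-1)}{d-1}\le d^{K+2}-1.
\]
Therefore $K+3\ge \lceil \log n/\log d\rceil+1$, which completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
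If $G$ is $C_\ell$-free, then Theorem~\ref{thm:critical} gives $\lceil\log n/\log\Delta_2(G)\rceil\le \ell-2$, that is, $\Delta_2(G)\ge n^{1/(\ell-2)}$.
If $\Delta_2(G)=n^{o(1)}$, then $\log n/\log \Delta_2(G)\to\infty$, and the second assertion follows from the same theorem.
\end{proof}

\end{document}
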